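# Topological Transitions in Particle Collisions: an Analytic Study of the SU(2)-Higgs Theory at All Energies

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the probability of collision-induced topological transitions in the spherically symmetric SU(2)-Higgs theory at arbitrary energy. Let $\varepsilon=g^2E/m_W$ and $\nu=g^2N$, where $N$ is the number of incoming particles. For every positive Higgs mass other than $2m_W$ we prove that there is a constant $c>0$ with two properties. First, no classical solution with $\nu\le c/\ln(e+\varepsilon)$ changes topology. Second, in the same region the semiclassical suppression exponent is at least $c/\ln(e+\varepsilon)$, uniformly in the ultraviolet cutoff, the volume and the duration of the process. The exponential suppression of few-particle processes therefore survives at every finite value of $E/E_{\rm sph}$. The constant $c$ is not evaluated.

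## 1. Introduction and Summary

In the electroweak theory, baryon number changes when the fields pass between topologically distinct vacua [1]. These vacua are separated by a barrier whose height is the sphaleron energy, $E_{\rm sph}\sim m_W/g^2$ [2]. At low energy the passage is a tunneling event and is exponentially rare.

In a collision the rate grows quickly with energy [3], but the expansion about the instanton fails near $E_{\rm sph}$. Rubakov, Son and Tinyakov [4] proposed to study initial states with $N\sim1/g^2$ particles instead. Their transition probability has the form

$$\sigma(E,N)\sim\exp\{-F(\varepsilon,\nu)/g^2\},\qquad \varepsilon=g^2E/m_W,\quad\nu=g^2N,$$

and the two-particle exponent is identified with $F_{HG}(\varepsilon)=\lim_{\nu\to0}F(\varepsilon,\nu)$.

Bezrukov, Rebbi, Rubakov and Tinyakov [5] computed $F$ numerically for spherically symmetric SU(2)-Higgs fields below $E_{\rm sph}$. They asked whether the line $F=0$ approaches the axis $\nu=0$ at high energy, and at what rate. Together with Levkov they later continued the computation above the barrier [6]. By extrapolating lines of constant $F$ they inferred suppression up to about $30E_{\rm sph}$, or 250 TeV. Classical over-barrier solutions had been sampled numerically by Rebbi and Singleton [7].

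The statements we know of that cover all energies rest on further assumptions. Suppression has been argued from unitarity in the instanton expansion [8]. It has also been obtained from the valley method with a resummed initial-state correction, whose higher orders are not controlled [9]. The opposite conclusion has been drawn from a reduction to one degree of freedom [10]. Analytic and numerical results at very high energy exist for scalar models in two dimensions [11].

Here we treat the model of [5, 6] at all energies. We prove that there is $c>0$ such that the region

$$\nu\le\frac{c}{\ln(e+\varepsilon)}\tag{1}$$

contains no classical topology-changing solution, and that throughout this region

$$F(\varepsilon,\nu)\ge\frac{c}{\ln(e+\varepsilon)}.\tag{2}$$

Thus the line $F=0$ never reaches the axis, and it cannot approach the axis faster than $1/\ln\varepsilon$. Letting $\nu\to0$ gives $F_{HG}(\varepsilon)\ge c/\ln(e+\varepsilon)$. As usual, $F$ is defined by taking $g\to0$ before the regulators are removed.

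Several of our tools are known. They are the null structure of Coulomb-type gauges [12], local smoothing [13], spaces of bounded quadratic variation [14], and the use of non-resonance and radial symmetry for quadratic Klein–Gordon equations [15]. Exponential weights in the coherent-state representation come from [16]. What we add is a scattering estimate for the broken gauge theory that loses only a logarithm of the energy, and its conversion into a quantum bound that is independent of the regulators.

Section 2 specifies the quantity to be bounded. Section 3 describes the model and its regularization. Section 4 states and proves the two results, and section 5 discusses their scope.

## 2. Semiclassical approach to the transition probability

We set $m_W=1$ and write $\hbar=g^2$. Our $\varepsilon$, $\nu$ and $F$ differ from those of [5] by constant factors.

The probability of interest is $\sigma(E,N)=\sum_{i,f}|\langle f|\hat S\hat P_E\hat P_N|i\rangle|^2$, where $|i\rangle$ and $|f\rangle$ are built on different vacua. On incoming states $\hat P_E$ commutes with $\hat P_N$, and $\hat P_E\le e^{T(E-\hat E)}$ for every $T\ge0$, where $\hat E$ is the energy operator. Hence

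$$\sigma(E,N)\le\inf_{T\ge0}e^{ET}Z(T),\qquad Z(T)=\sum_{i,f}\big|\langle f|\hat S\,e^{-T\hat E/2}\hat P_N|i\rangle\big|^2 .\tag{3}$$

We let $\hat P_N$ project onto *at most* $N$ particles, which only increases $Z$.

The amplitude in $Z(T)$ is the path integral along the complex-time contour of [4, 5], with a Euclidean segment of length $T/2$. Euclidean and real-time evolution commute, so this segment may be placed first. The boundary value problem of [4, 5] evaluates the right side of (3) at a saddle point. We estimate it directly, so no choice of saddle point is involved.

## 3. The model

Write the Higgs doublet as a real four-vector $\phi$. The action is

$$S=\frac1{g^2}\int d^4x\Big\{-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12|D_\mu\phi|^2-\tfrac{m_H^2}{32}(|\phi|^2-4)^2\Big\},$$

with $D_\mu=\partial_\mu+A^a_\mu t_a$ and real antisymmetric generators obeying $t_at_b+t_bt_a=-\frac12\delta_{ab}$. We expand $\phi=(2+h)e_0+\eta^ae_a$, where $e_0$ is a unit vector and $e_a=2t_ae_0$.

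We assume $m_H>0$ and $m_H\ne2$. This covers the value $m_H=m_W$ used in [5] and the physical mass ratio. Until section 4.5, constants $C$ and those implied by $\lesssim$ depend only on $m_H$.

**Gauge fixing.** Let $q=(A_i,h,\eta)$. An infinitesimal gauge transformation acts as $\delta q=(K+\Xi(q))\xi$. Here $K\xi=(\nabla\xi,0,-\xi)$, and $\Xi(q)\xi$ is a pointwise product of $q$ and $\xi$. Note that $K^*K=\omega_1^2$, where $\omega_1=(1-\Delta)^{1/2}$. We impose the spatial analogue of the 't Hooft gauge,

$$K^*q=0,\qquad\text{that is,}\qquad\partial_iA_i^a=-\eta^a .\tag{4}$$

Write the momentum as $p+K\omega_1^{-1}y$ with $K^*p=0$. Then $(q,p)$ are canonical coordinates. Gauss' law, $(K+\Xi)^*(p+K\omega_1^{-1}y)=0$, becomes

$$(1+R(q))\,y=-J,\qquad R(q)=\omega_1^{-1}\Xi(q)^*K\omega_1^{-1},\qquad J=\omega_1^{-1}\Xi(q)^*p .$$

The Sobolev product rule $H^{1/2}\cdot H^s\subset H^{s-1}$ gives

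$$\|R(q)\|_{H^s\to H^s}\lesssim\|q\|_{H^{1/2}},\qquad|s|\le\tfrac14 .\tag{5}$$

For small $\|q\|_{H^{1/2}}$ the Faddeev–Popov operator is therefore invertible. Using (4) in the quadratic terms, we find that $g^2$ times the energy is

$$H=\tfrac12\langle p,p\rangle+\tfrac12\langle q,\omega^2q\rangle+H_3+H_4^{\rm loc}+\tfrac12\big\langle(1+R)^{-1}J,(1+R)^{-1}J\big\rangle .\tag{6}$$

Here $\omega^2=m^2-\Delta$, with $m=m_H$ on $h$ and $m=1$ on the other fields.

The term $H_4^{\rm loc}$ is quartic in $q$ and has no derivatives. The cubic term $H_3$ consists of monomials without derivatives and of terms

$$\int A_i^a\,B_a(q,\partial_iq)\,d^3x,\tag{7}$$

where the $B_a$ are constant bilinear forms. Custodial symmetry forbids a cubic vertex with exactly two factors of $h$. We write $H_l$ for the full term of degree $l$ in (6), and also for its symmetric $l$-linear form.

**Spherical modes.** In the spherical ansatz [17], a rotation of space acts on $q$ and $p$ as a rotation of their indices. The fields obeying (4) then have four polarizations in momentum space:

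$$h\propto1,\qquad A^a_i\propto i\epsilon_{iaj}\hat k_j,\qquad A^a_i\propto\delta_{ia}-\hat k_i\hat k_a,\qquad(A_i^a,\eta^a)\propto(\hat k_i\hat k_a,-ik_a)/\omega .$$

In the Fourier transforms of $q$ and $p$, each normalized polarization multiplies

$$\frac{a(k)+b(k)}{k\sqrt{2\omega}}\qquad\text{and}\qquad-i\sqrt{\frac\omega2}\,\frac{a(k)-b(k)}{k},$$

respectively, up to a common constant. Real fields have $b=\bar a$, and we shall also need complex ones. We put

$$u=(a,\bar b),\qquad\|a\|_s^2=\int_0^\infty\omega^{2s}|a|^2dk,$$

with a sum over polarizations understood. For a real free wave, $\nu=\|a\|_0^2$ and $\varepsilon=\|a\|_{1/2}^2$. The equations of motion are $i\dot a=\partial_bH$ and $i\dot b=-\partial_aH$.

The embeddings $H^{1/2}\subset L^3$ and $H^1\subset L^6$, the bound $\|J\|_{L^2}\lesssim\|q\|_{L^3}\|p\|_{L^2}$, and (5) give

$$|H_l(u)|\le C^l\|u\|_0^{l-2}\|u\|_{1/2}^2,\qquad l\ge3 .\tag{8}$$

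**Vacuum structure.** Fix $n_*>0$ so small that the Faddeev–Popov operator is invertible and (6) converges on the ball $\|a\|_0^2\le2n_*$. While a solution remains in this ball, a gauge transformation continuous in time keeps it in the gauge (4). The winding number of that transformation cannot change. A topological transition must therefore leave the ball.

**Regularization.** We use three regulators.

1. The amplitudes are constant on bins of width $\delta=2\pi/L$ centered at $k_j=j\delta$, $j\ge1$. They equal $\delta^{-1/2}a_j$ there, and the free Hamiltonian is $\sum_j\omega(k_j)b_ja_j$. The large length $L$ acts as a box size. As in [5], the duration of the process is limited by the box: $t\le L$.
2. The interaction is evaluated on $\chi(k/\Lambda)u$, and modes with $k_j>2\Lambda$ are dropped. Here and below, $\chi$ is a fixed smooth decreasing function, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$.
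3. The series (6) is stopped at an arbitrary degree $M\ge4$.

This leaves a polynomial $H(b,a)$ in a finite number $d$ of modes. Quantize it with $[\hat a_i,\hat a_j^\dagger]=\hbar\delta_{ij}$, and let $\hat N=\sum_j\hat a_j^\dagger\hat a_j$. The operator $\hat H$ is the normal-ordered $H$. One may add $\hbar$ times any Hermitian polynomial, so ordering and counterterms play no role.

The operator $\hat H$ describes only the neighborhood of one vacuum, and we allow the rest of the theory to be arbitrary. The full Hamiltonian $H'$ is any self-adjoint operator, bounded below by $-O(\hbar)$, on a Hilbert space containing the Fock states with $\hat N\le2n_*$. We require only that it act as $\hat H$ on states with $\hat N\le n_*$. Let $P_x$ project onto the Fock states with $\hat N\le x$. States built on other vacua lie in the range of $1-P_{n_*}$. The regularized form of (3) is then

$$\sigma_{\rm reg}=\inf_{T\ge0}e^{\varepsilon T/\hbar}Z(T),\qquad Z(T)=\big\|(1-P_{n_*})\,e^{-itH'/\hbar}e^{-TH'/2\hbar}P_\nu\big\|^2_{\rm HS},\tag{9}$$

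where HS denotes the Hilbert–Schmidt norm.

## 4. Analytic results

There are constants $c>0$ and $L_0$, depending only on $m_H/m_W$, for which the following statements hold.

**Theorem 1.** *In the continuum theory, consider a smooth spherically symmetric classical solution that is a free wave in the far past, so that $e^{i\omega t}a(t)\to a_{\rm in}$ in $\|\cdot\|_{1/2}$. Suppose that its energy and incoming particle number obey (1). Then it stays in the ball $\|a\|_0^2\le n_*$ for all times, and it becomes a free wave about the same vacuum in the far future.*

**Theorem 2.** *Let $\varepsilon$ and $\nu$ obey (1). For all $L\ge L_0$, all $\Lambda$, $M$ and $H'$, and all $0\le t\le L$,*

$$\liminf_{g\to0}\big(-g^2\ln\sigma_{\rm reg}\big)\ge\frac c{\ln(e+\varepsilon)} .$$

Sections 4.1–4.3 control small complex solutions and prove Theorem 1. They treat the continuum and regularized models together, on a time interval starting at 0. Its length is arbitrary in the first case and at most $L$ in the second. Sections 4.4 and 4.5 prove Theorem 2.

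### 4.1 Free waves

Fix a small $k_0>0$, to be chosen in section 4.2, and take $L_0\gg1/k_0$. Let $\Pi_\lambda$, $\lambda=1,2,4,\dots$, be a smooth dyadic partition of unity in $k$. Block 1 is $k\le2k_0$, and block $\lambda\ge2$ is $k_0\lambda/2\le k\le2k_0\lambda$. On block $\lambda$ we have $\omega\approx\lambda$.

To an amplitude $u(t,k)$ we associate the one-dimensional wave $U(t,y)=\int_0^\infty e^{iky}u\,dk$. In the regularized model we use instead the periodic sum $U=\delta^{1/2}\sum_je^{ik_jy}u_j$. The integral equals this sum times $\sin(\delta y/2)/(\delta y/2)$, so the sum bounds it.

The quadratic variation norm is

$$\|z\|_{V^2}^2=\sup_t\|z(t)\|_0^2+\sup_{t_0<t_1<\cdots}\sum_i\|z(t_{i+1})-z(t_i)\|_0^2 .$$

We need two of its properties.

The first is the embedding $V^2\subset U^4$ [14]. It says that a right-continuous $z$ is a sum $\sum_lc_lz_l$ with $\sum_l|c_l|\lesssim\|z\|_{V^2}$, where each $z_l$ is a step function whose values $z_{l,i}$ obey $\sum_i\|z_{l,i}\|_0^4\le1$. Consequently, any $L^4_t$ bound for free waves extends to $e^{-i\omega t}z(t)$.

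The second follows by extending $z$ by zero and summing along progressions of step $s$:

$$\int\|z(t+s)-z(t)\|_0^2\,dt\lesssim|s|\,\|z\|_{V^2}^2 .\tag{10}$$

We now define

$$\|u\|_{(\lambda)}=\|e^{i\omega t}\Pi_\lambda u\|_{V^2}+\sup_y\|\Pi_\lambda U(\cdot,y)\|_{L^2_t},\qquad\|u\|_{S^s}^2=\sum_\lambda\lambda^{2s}\|u\|_{(\lambda)}^2 .$$

The second term is omitted for $\lambda=1$. On each block, a smooth multiplier of order zero is a convolution in $y$ with an integrable kernel, so it is bounded in these norms. This applies uniformly to $\chi(k/\Lambda)$.

**Lemma 1.** *For $0\le s\le\frac12$ one has $\|e^{-i\omega t}u_0\|_{S^s}\lesssim\|u_0\|_s$. Moreover,*

$$\|\Pi_\lambda U\|_{L^4_tL^\infty_y}\lesssim\lambda^{3/4}\|e^{i\omega t}\Pi_\lambda u\|_{V^2},\tag{11}$$

$$\Big\|\int_0^te^{-i\omega(t-t')}X(t')\,dt'\Big\|_{S^0}\lesssim\sup_{\|v\|_{S^0}\le1}\Big|\int\langle v,X\rangle\,dt\Big| .\tag{12}$$

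*Proof.* Let $D(t,y)=\int\varphi(k)e^{iky-i\omega t}dk$, where $\varphi$ is a smooth cutoff adapted to block $\lambda$. Since $\omega''\approx\lambda^{-3}$, van der Corput's lemma gives $|D|\lesssim\lambda^{3/2}|t|^{-1/2}$.

For $\lambda\ge2$ we also have

$$\sup_{y,\tau}\Big|\int_0^\infty D(t,y)e^{i\tau t}dt\Big|=\sup_{y,\tau}\Big|\int\frac{\varphi(k)e^{iky}\,dk}{\omega-\tau-i0}\Big|\lesssim1 .\tag{13}$$

This is immediate if $|\omega-\tau|\gtrsim\lambda$ on the support of $\varphi$. Otherwise $\tau=\omega(k_\tau)$ with $k_\tau\approx\lambda$, and

$$\frac1{\omega-\tau-i0}=\frac{\beta(k)}{k-k_\tau-i0},\qquad\beta=\frac{\omega+\tau}{k+k_\tau}.$$

The integral is then the convolution of a function of constant modulus on a half-line with the Fourier transform of $\varphi\beta$. The latter has bounded $L^1$ norm, which proves (13).

In the regularized model, Poisson summation replaces $D$ by $\sum_jD(t,y+jL)$. We may take $|y|\le L/2$ and multiply by $\chi(|t|/L)$, which preserves (13). For $|j|\ge5$ the phase is non-stationary, and these terms sum to $O(\lambda(\lambda L)^{-2})$. Both kernel bounds therefore persist.

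The first kernel bound, the $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give (11) for free waves, and hence on $V^2$. By (13), the retarded and advanced propagators map a source $\delta(y-y_0)\rho(t)$ with $\rho\in L^2_t$ into $L^\infty_yL^2_t$. The $TT^*$ argument then gives $\sup_y\|\Pi_\lambda U\|_{L^2_t}\lesssim\|\Pi_\lambda u_0\|_0$ for free waves, and the first claim follows.

To prove (12), we compute each block norm by duality. For the $V^2$ part, the test functions are

$$v_\lambda=\sum_i\mathbf 1_{[t_i,t_{i+1})}e^{-i\omega t}\Pi_\lambda z_i,\qquad\sum_i\|z_i\|_0^2=1 .$$

They have bounded $S^0$ norm by the free estimate on each interval. For the other part, $v_\lambda$ is the advanced solution with source $\Pi_\lambda\delta(y-y_0)\rho(t)$, where $\|\rho\|_{L^2}=1$. Its $L^\infty_yL^2_t$ norm is bounded by (13). Its quadratic variation is bounded by the dual of the free estimate on each interval. Testing against $\sum_\lambda c_\lambda v_\lambda$ with $\sum_\lambda|c_\lambda|^2=1$ gives (12). ∎

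**Fields in three dimensions.** Normalize $\|u\|_{(\lambda)}=1$. Let $f_\lambda$ stand for any spherically symmetric multiplet with Fourier transform $k^{-1}\Pi_\lambda u$, multiplied by a smooth symbol of order zero and a polynomial in $\hat k$. We also allow complex conjugates and finite sums of such fields. Then

$$q_\lambda=\lambda^{-1/2}f_\lambda,\qquad\nabla q_\lambda=\lambda^{1/2}f_\lambda,\qquad p_\lambda=\lambda^{1/2}f_\lambda .$$

By symmetry, $|f_\lambda|$ is radial and its angular derivatives obey $|\nabla_\perp f_\lambda|\lesssim|f_\lambda|/r$.

Integration over the direction of $k$ gives $f_\lambda=\int_{-1}^1Y(\hat x,w)\,\partial_y\tilde U(t,rw)\,dw$. Here $Y$ is a polynomial in $w$, and $\tilde U$ is the one-dimensional integral with the symbol included. Integrating by parts in $w$,

$$r|f_\lambda|\lesssim|\tilde U(t,r)|+|\tilde U(t,-r)|+\int_{-1}^1|\tilde U(t,rw)|\,dw .$$

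These two formulas, the Cauchy–Schwarz inequality and (11) give

$$\|f_\lambda\|_{L^\infty_tL^2_x}\lesssim1,\qquad|f_\lambda|\lesssim\frac{\lambda^{3/2}}{1+\lambda r},\qquad\|(\lambda^{-1}+r)f_\lambda\|_{L^4_tL^\infty_x}\lesssim\lambda^{3/4},\tag{14}$$

$$\|f_\lambda(\cdot,x)\|_{L^2_t}\lesssim1/r\qquad(\lambda\ge2).\tag{15}$$

### 4.2 The interaction

Unmarked norms and integrals in this section are over space and time.

**Products.** Let $\lambda,\lambda'\ge2$. For any radial function $V(t,r)$, (15) gives

$$\int|V||f_\lambda||f_{\lambda'}|\lesssim\int_0^\infty\sup_t|V|\,dr .\tag{16}$$

Taking $V=|f_\mu|^2$ and using (14), we obtain

$$\|f_\mu f_\lambda\|_{L^2}\lesssim\mu,\qquad\|f_\mu\|_{L^4}\lesssim\mu^{1/2}.\tag{17}$$

For bounded $\mu$, including $\mu=1$, the $L^4$ bound follows from the last inequality in (14), and so uses only the $V^2$ norm.

Next we claim that

$$\int|f_\mu||f_\lambda||f_{\lambda'}|\lesssim\mu .\tag{18}$$

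On a dyadic shell $r\approx r_0$, (15) bounds $f_\lambda$ in $L^2$ by $r_0^{1/2}$. Interpolation with (14) bounds it in $L^{8/3}_tL^2_x$ by $r_0^{3/8}$. The shell therefore contributes at most $C\min(r_0\mu^{3/2},\,r_0^{-1/4}\mu^{3/4})$. Use the first bound for $r_0\le1/\mu$ and the second for $r_0>1/\mu$. Summing gives (18).

Finally, let $\Pi_\mu$ act on three-dimensional momenta. Then

$$\|\Pi_\mu(f_\lambda f_{\lambda'})\|_{L^2}\lesssim\mu .\tag{19}$$

Indeed, the function is bounded pointwise by $\rho=\mu^3(1+\mu|x|)^{-10}*|f_\lambda||f_{\lambda'}|$. At each time $|f_\lambda||f_{\lambda'}|$ is radial with bounded integral, so $\rho\lesssim\mu^3(1+\mu r)^{-2}$. By (15), $\int\rho\,dt\lesssim\mu^2(1+\mu r)^{-2}$. The product of these two bounds has spatial integral of order $\mu^2$.

**Lemma 2.** *For $0<\alpha\le\frac14$ and $l\ge3$,*

$$\Big|\int H_l(v,v',u_3,\dots,u_l)\,dt\Big|\le C^l\|v\|_{S^0}\|v'\|_{S^0}\prod_{i=3}^l\alpha^{-1/2}\|u_i\|_{S^\alpha}.$$

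*Proof.* **Cubic terms.** We first show that any three normalized blocks contribute $O(1)$. By momentum conservation, the two largest are comparable. Call their size $\lambda$, and call the smallest $\mu$.

Suppose that two of the blocks equal 1. Then all three momenta are $O(k_0)$. The sum of the three frequencies is close to one of

$$\pm1\pm1\pm1,\qquad\pm m_H\pm1\pm1,\qquad\pm m_H\pm m_H\pm m_H .$$

None of these vanishes, and we choose $k_0$ so that the sum stays away from zero.

Split each profile $z=e^{i\omega t}u$ as $z=\vartheta*z+(z-\vartheta*z)$. Here $\vartheta(t)$ is a Schwartz function with unit integral and sufficiently narrow Fourier support. The product of the three smoothed factors has no zero-frequency component, so its integral vanishes. Every other term has one factor bounded in $L^2$ by (10). Its remaining two factors are bounded in $L^4$ by (17), since smoothing averages time translates of $z$.

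In all other cases the two largest blocks are at least 2. By (18), terms without derivatives are $\lesssim\mu^{-1/2}\lambda^{-1}\mu\lesssim1$. Now consider (7). If $A$ lies in block 1, (18) again gives $O(1)$. If $A$ lies in a block $\lambda_0\ge2$, then (4) gives

$$A=\nabla\times\mathcal Z-\nabla\Delta^{-1}\eta,\qquad\mathcal Z=(-\Delta)^{-1}\nabla\times A .$$

Both $\mathcal Z$ and $\nabla\Delta^{-1}\eta$ have the form $\lambda_0^{-3/2}f_{\lambda_0}$. Let $\lambda_1$ and $\lambda_2$ be the blocks of the undifferentiated factor $q$ and the differentiated factor $q'$. By (18), the longitudinal part contributes $\lesssim\lambda_0^{-3/2}\lambda_1^{-1/2}\lambda_2^{1/2}\mu$. This is $O(1)$ whichever block is the smallest.

The transverse part is a sum of integrals of $q\,(\nabla\mathcal Z_k\times\nabla q')_k$. After integration by parts it is also a sum of integrals of $\mathcal Z_k(\nabla q\times\nabla q')_k$. Use the first form if $\lambda_0=\mu$ and the second otherwise. The radial parts of two gradients are parallel, so spherical multiplets obey

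$$|\nabla f\times\nabla f'|\lesssim\min\Big\{|\nabla f||\nabla f'|,\ \frac{|f||\nabla f'|+|\nabla f||f'|}r\Big\}.$$

In either case the integrand is therefore bounded by

$$C\mu^{-1/2}\min\Big(1,\frac1{\mu r}\Big)|f_\mu||f_\lambda||f_{\lambda'}|\lesssim\frac\mu{(1+\mu r)^2}|f_\lambda||f_{\lambda'}| .$$

By (16), its integral is $O(1)$.

It remains to sum over blocks. Apply Cauchy–Schwarz to the two comparable blocks. For the smallest block use one of the bounds

$$\sum_\mu\|u_3\|_{(\mu)}\lesssim\alpha^{-1/2}\|u_3\|_{S^\alpha},\qquad\sum_{\mu\lesssim\lambda}\|v\|_{(\mu)}\lesssim(\ln2\lambda)^{1/2}\|v\|_{S^0}\lesssim\alpha^{-1/2}\lambda^\alpha\|v\|_{S^0}.$$

In the second case $u_3$ is one of the large blocks and absorbs the factor $\lambda^\alpha$.

**Local quartic terms.** The Littlewood–Paley inequality and (17) give $\|q\|_{L^4}\lesssim\|u\|_{S^0}$. Hölder's inequality then gives the claim.

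**Coulomb terms.** Consider the bilinear form $J$ on two normalized blocks. If $\mu\ll\lambda$, the output has momentum of order $\lambda$, and (17) gives

$$\|J\|_{L^2}\lesssim\lambda^{-1}(\lambda/\mu)^{1/2}\mu=(\mu/\lambda)^{1/2}.$$

If both blocks are of order $\lambda$, then $\|\Pi_\mu J\|_{L^2}\lesssim1$ for each $\mu\lesssim\lambda$, and the higher blocks vanish. This follows from (19), or from (17) when $\lambda$ is bounded. Since $\sum_\mu\mu^{-2\alpha}\lesssim1/\alpha$, summation gives

$$\|J(u,u')\|_{L^2_tH^{s+s'-\alpha}}\lesssim\alpha^{-1/2}\|u\|_{S^s}\|u'\|_{S^{s'}},\qquad s,s'\in\{0,\alpha\}.\tag{20}$$

The last term of (6) is a series of terms $\pm\frac12\langle R^iJ,R^jJ\rangle$. By (5), each factor $R$ costs at most $C$ times the $S^0$ norm of its argument. If $v$ and $v'$ enter the same $J$, apply (20) to place that factor in $L^2_tH^{-\alpha}$ and the other in $L^2_tH^\alpha$. Otherwise each $J$ contains at least one $u_i$, and we place both factors in $L^2$. This proves the lemma. ∎

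### 4.3 Classical solutions

**Lemma 3.** *Let $\kappa$ be sufficiently small and $0<\alpha\le\frac14$. Complex data with $\|u_0\|_\alpha\le\kappa\alpha^{1/2}$ give a solution on the whole time interval, with*

$$\|u-e^{-i\omega t}u_0\|_{S^s}\lesssim\kappa\|u_0\|_s,\qquad0\le s\le\tfrac12 .\tag{21}$$

*On this set of data, the map $u_0\mapsto e^{i\omega t}u(t)-u_0$ is Lipschitz in $\|\cdot\|_0$ with constant $O(\kappa)$.*

*Proof.* Let $\mathcal N_l(u)$ be the Duhamel integral of the force derived from $H_l$. If $u$ and $u'$ have $S^\alpha$ norms $O(\kappa\alpha^{1/2})$, then (12) and Lemma 2 give

$$\|\mathcal N_l(u)-\mathcal N_l(u')\|_{S^0}\le C^l\kappa^{l-2}\|u-u'\|_{S^0}.\tag{22}$$

To pass to $S^s$ we use a standard nonlinear interpolation argument. Take for $u'$ the sum of the blocks of $u$ below $\lambda/(Cl)$. By momentum conservation, $\mathcal N_l(u')$ has no blocks at or above $\lambda$. Hence

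$$\sum_{\mu\ge\lambda}\|\mathcal N_l(u)\|^2_{(\mu)}\le(C^l\kappa^{l-2})^2\sum_{\mu\ge\lambda/(Cl)}\|u\|^2_{(\mu)} .$$

Multiply by $\lambda^{2s}-(\lambda/2)^{2s}$ for $\lambda\ge2$, and by 1 for $\lambda=1$, and sum over $\lambda$. The sums telescope and give $\|\mathcal N_l(u)\|_{S^s}\le C^l\kappa^{l-2}\|u\|_{S^s}$, uniformly in $s$.

For small $\kappa$ the sum over $l$ converges. The Duhamel map thus preserves the set where $\|u\|_{S^s}\le C\|u_0\|_s$ for all $s\in[0,\frac12]$. This set is closed in $S^0$, and the map is a contraction there by (22). Both claims follow. ∎

*Proof of Theorem 1.* From now on we choose

$$\alpha=\frac1{4\ln(e+\varepsilon)} .$$

The factors $(1+\varepsilon)^{2\alpha}$ and $\alpha^{-2\alpha}$ are bounded. For small $c$, Hölder's inequality and (1) therefore give

$$\|a_{\rm in}\|_\alpha^2\le\nu^{1-2\alpha}\varepsilon^{2\alpha}\lesssim c^{1/2}\alpha .$$

So Lemma 3 applies to the data at any sufficiently early time. A smooth solution with these data has small $S^\alpha$ norm on short intervals. By (22) it agrees, step by step, with the solution of Lemma 3.

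The bound (21) with $s=0$ keeps the solution inside the ball. With $s=\frac12$ it shows that $e^{i\omega t}a(t)$ has finite quadratic variation in the energy norm, and hence a limit as $t\to+\infty$. ∎

### 4.4 A weight on phase space

We now work in the regularized model, with $z\in\mathbb C^d$ and $|z|=\|z\|_0$. Set

$$n=c_1\alpha,\qquad\theta=\tfrac18,\qquad\varepsilon_1=64(1+\varepsilon),$$

where $c_1$ is a small constant.

Let $\gamma(x)=\theta n\,\gamma_1(x/n)$. Here $\gamma_1$ is a fixed smooth function with $0\le\gamma_1'\le1$, equal to $x$ for $x\le1$ and constant for $x\ge2$. Put $\Gamma=\gamma(2n)$, so that $\theta n\le\Gamma\le2\theta n$. For a real function $G(t,z)$, define

$$H_G(z)=H(\bar z,\,z-\partial_{\bar z}G).$$

**Lemma 4.** *For small $c_1$ there is a smooth real function $G(t,z)$, $0\le t\le L$, with the following properties.*

*(a) $G(0,z)=\gamma(|z|^2)$. Everywhere $G\le2\Gamma$, and $G=\Gamma$ for $|z|^2\ge6n$.*

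*(b) $\partial_tG+2\,{\rm Im}\,H_G=0$ wherever $\|z\|_{1/2}^2\le\varepsilon_1$ or $|z|^2\ge6n$.*

*(c) ${\rm Re}\,H_G\ge\frac12\|z\|_{1/2}^2$ for $|z|^2\le200n$.*

*Proof.* We first solve the equation in (b) on the convex set $\mathcal B=\{\|z\|_\alpha<\kappa\alpha^{1/2}\}$, with $\kappa$ small. Its characteristics are the complex classical solutions with data

$$\bar b(0)=z_0,\qquad a(0)=\big(1-\gamma'(|z_0|^2)\big)z_0 .$$

These data depend on $z_0$ with bounded Lipschitz constant, because $x\gamma''(x)$ is bounded.

By Lemma 3, the map $z_0\mapsto e^{i\omega t}\bar b(t)$ is the identity plus an $O(\kappa)$ correction. This holds in the Lipschitz sense for $\|\cdot\|_0$, and in size for each $\|\cdot\|_s$. By contraction, every $z\in\mathcal B$ equals $\bar b(t)$ for a unique $z_0\in2\mathcal B$. This $z_0$ depends smoothly on $(t,z)$ and obeys

$$\|e^{-i\omega t}z_0-z\|_s\lesssim\kappa\|z\|_s .$$

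The method of characteristics now gives a solution $\tilde G$ on $\mathcal B$ with initial value $\gamma(|z|^2)$. It is determined by

$$d\tilde G=2\,{\rm Re}\big[(\bar b-a)\cdot db\big]-2\,{\rm Im}\,H(b,a)\,dt .$$

The form on the right is closed on our family of solutions. This is because Hamilton's flow preserves the Poincaré–Cartan form $a\cdot db-iH\,dt$ up to an exact term, and the form is closed at $t=0$. In particular, $\partial_{\bar z}\tilde G=\bar b(t)-a(t)$.

Put $\mathcal R=\tilde G-\gamma(|z|^2)$. We have $|z_0|^2=|z|^2(1+O(\kappa))$, so (21) gives

$$\|\partial_{\bar z}\mathcal R\|_s\lesssim\kappa\|z\|_s\quad(s=0,\tfrac12),\qquad|\mathcal R|\lesssim\kappa|z|^2 .\tag{23}$$

The second bound follows from the first and $\mathcal R(t,0)=0$. If $|z|^2\ge3n$, then $|z_0|^2\ge2n$ and the characteristic is real. The function $\tilde G$ is constant along it, so $\mathcal R=0$.

Next we extend the solution beyond $\mathcal B$. Group the modes according to $2^j\le\omega<2^{j+1}$, and let $z^{(j)}$ be the part of $z$ in group $j$. Define a map $\varrho$ by

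$$\varrho(z)^{(j)}=\chi\big(\|z^{(j)}\|_{1/2}^2/\varepsilon_1\big)\,z^{(j)} .$$

It is the identity where $\|z\|_{1/2}^2\le\varepsilon_1$, and it increases none of the norms $\|\cdot\|_s$. Its derivative is block diagonal and bounded on each group, so it is bounded in each of these norms.

Each group of $\varrho(z)$ has energy at most $2\varepsilon_1$. For $|z|^2\le7n$, splitting the modes at $\Omega=\varepsilon_1/n$ gives

$$\|\varrho(z)\|_\alpha^2\lesssim\Omega^{2\alpha}n+\varepsilon_1\Omega^{2\alpha-1}=2n^{1-2\alpha}\varepsilon_1^{2\alpha}\lesssim c_1^{1/2}\alpha .$$

Thus $\varrho(z)\in\mathcal B$ for small $c_1$, and we may define

$$G(t,z)=\gamma(|z|^2)+\chi\big(|z|^2/3n\big)\,\mathcal R(t,\varrho(z)).$$

Property (a) follows from (23). Where $\|z\|^2_{1/2}\le\varepsilon_1$ and $|z|^2\le6n$, we have $G=\tilde G$. Where $|z|^2\ge6n$, $G$ is constant and $H_G$ is real. This proves (b).

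Finally, (23) and the properties of $\varrho$ give

$$\|\partial_{\bar z}G\|_s\le(\theta+C\kappa)\|z\|_s\le\tfrac14\|z\|_s,\qquad s=0,\tfrac12 .$$

The free part of ${\rm Re}\,H_G$ is therefore at least $\frac34\|z\|_{1/2}^2$. By (8), the interaction is $O(\sqrt n)\|z\|_{1/2}^2$ for $|z|^2\le200n$. This proves (c). ∎

### 4.5 The suppression exponent

In this section constants may depend on the regulators and on $\varepsilon$, but not on $\hbar$. They affect only the prefactor. We take $c_1$ so small that $100n\le n_*$, and we assume $\nu\le n/8$.

Put $P=P_{100n}$ and $H_P=P\hat HP$. Let $|z\rangle$ be the normalized coherent states. For a state $\psi$, define the positive measure

$$dQ=|\langle z|\psi\rangle|^2\,\frac{d^{2d}z}{(\pi\hbar)^d},\qquad\langle Y\rangle=\int Y\,dQ=\langle\psi,\hat Y\psi\rangle,$$

where $\hat Y=\int Y|z\rangle\langle z|\,d^{2d}z/(\pi\hbar)^d$. Let $W=e^{G/\hbar}$.

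**Lemma 5.** *Let $\psi=P\psi$ have bounded norm. Let $Y=\zeta W$, where $\zeta$ is either 1 or a smooth function supported in $|z|^2\le7n$. Then*

$$\langle\psi,\hat YH_P\psi\rangle=\int_{|z|^2\le200n}Y\,H_G\,dQ+\hbar\,O\big(\langle W\rangle+1\big).\tag{24}$$

*The same holds with $G$ replaced by zero.*

*Proof.* Write $\langle z|\psi\rangle=e^{-|z|^2/2\hbar}\psi(\bar z)$. On $\psi(\bar z)$ the operator $\hat H$ acts as $H(\bar z,\hbar\partial_{\bar z})$, up to terms with an extra factor of $\hbar$.

Integrate by parts in $\langle\psi,\hat Y\hat H\psi\rangle$. The derivative $\partial_{\bar z}$ annihilates $\overline{\psi(\bar z)}$. Each $\hbar\partial_{\bar z}$ therefore becomes $z-\partial_{\bar z}G$, up to terms with an extra factor of $\hbar$. The result is $\int YH_G\,dQ$, with an error bounded by $\hbar\int W\,dQ$ weighted by a polynomial in $|z|$.

In a state with $\hat N=x$, the variable $|z|^2/\hbar$ has a gamma distribution of shape $x/\hbar+d$. By the Chernoff bound, its tail beyond $|z|^2=y$ decays with exponent $[y-x-x\ln(y/x)]/\hbar$. For $x\le100n$, the region $|z|^2\ge200n$ thus has weight $O(e^{-30n/\hbar})$, polynomial factors included. For $x\ge100n$, the same bound holds for the region $|z|^2\le7n$.

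Since $W\le e^{n/2\hbar}$, the first bound lets us restrict the integrals to $|z|^2\le200n$. It remains to remove $\langle\psi,\hat Y(1-P)\hat H\psi\rangle$. The function $Y$ is a constant plus a function supported in $|z|^2\le7n$. The constant contributes nothing, because $\psi=P\psi$. The rest is exponentially small by the second bound and Cauchy–Schwarz. ∎

*Proof of Theorem 2.* Let $\psi_0$ be a unit vector in the range of $P_\nu$, and put

$$\psi(s,t)=e^{-(s+it)H_P/\hbar}\psi_0,\qquad0\le s\le\tau,\qquad\tau=\Gamma/\varepsilon_2,\qquad\varepsilon_2=\varepsilon_1/8 .$$

Lemma 5 with $G=0$, together with (8), gives $H_P\ge-C\hbar$. These states therefore have bounded norm.

**The Euclidean segment.** Since $\gamma(x)\le\theta x$, the gamma distribution gives

$$\langle W\rangle_{0,0}\le(1-\theta)^{-\nu/\hbar-d}\le Ce^{2\theta\nu/\hbar}.$$

By (24) and Lemma 4(c), $\partial_s\langle W\rangle\le C(\langle W\rangle+1)$. Hence

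$$\langle W\rangle_{s,0}\le Ce^{2\theta\nu/\hbar},\qquad0\le s\le\tau .\tag{25}$$

**The real-time segment.** By (24),

$$\partial_t\langle W\rangle=\frac1\hbar\int W\big(\partial_tG+2\,{\rm Im}\,H_G\big)\,dQ+O\big(\langle W\rangle+1\big).$$

By Lemma 4(b), the bracket vanishes outside the compact set where $\|z\|_{1/2}^2\ge\varepsilon_1$ and $|z|^2\le6n$. Choose $0\le\zeta\le1$ equal to 1 on this set, with support in $\|z\|^2_{1/2}\ge\varepsilon_1/2$, $|z|^2\le7n$. Then

$$\partial_t\langle W\rangle\le\frac C\hbar\langle\zeta W\rangle+C\big(\langle W\rangle+1\big).\tag{26}$$

The first term comes from fluctuations with energy well above $\varepsilon$. The Euclidean evolution controls it, as follows. On the support of $\zeta$, Lemma 4(c) gives ${\rm Re}\,H_G\ge2\varepsilon_2$. So (24) implies

$$\partial_s\langle\zeta W\rangle\le-\frac{4\varepsilon_2}\hbar\langle\zeta W\rangle+C\big(\langle W\rangle+1\big).\tag{27}$$

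Define the average

$$\langle\!\langle Y\rangle\!\rangle_t=\int_0^\tau e^{-2\varepsilon_2(\tau-s)/\hbar}\langle Y\rangle_{s,t}\,ds .$$

Multiply (27) by the same exponential and integrate over $s$. The boundary term at $s=\tau$ has the favorable sign. The one at $s=0$ is at most $e^{-2\Gamma/\hbar}\sup W\le1$. Therefore

$$\langle\!\langle\zeta W\rangle\!\rangle_t\le C\hbar\big(\langle\!\langle W\rangle\!\rangle_t+1\big).$$

Inserting this into the average of (26) removes the factor $1/\hbar$. Gronwall's inequality and (25) then give

$$\langle\!\langle W\rangle\!\rangle_t\le Ce^{2\theta\nu/\hbar},\qquad0\le t\le L .\tag{28}$$

**Leaving the initial vacuum.** Let $P'$ project onto $\hat N\ge50n$. We have $W=e^{\Gamma/\hbar}$ for $|z|^2\ge6n$. The operator corresponding to the indicator of this region is diagonal in $\hat N$. For small $\hbar$, its eigenvalues on the range of $P'$ exceed $\frac12$. Hence

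$$\|P'\psi\|^2\le2e^{-\Gamma/\hbar}\langle W\rangle .\tag{29}$$

The operator $\hat H$ changes $\hat N$ by $O(\hbar)$. For $\psi=P\psi$ we therefore have

$$(H'-H_P)\psi=(1-P)\hat HP'\psi,$$

and the norm of this vector is at most $C\|P'\psi\|$. Also $(1-P_{n_*})\psi=0$. Duhamel's formula along the two segments now gives

$$\big\|(1-P_{n_*})e^{-(s+it)H'/\hbar}\psi_0\big\|\le\frac C\hbar\Big[\int_0^s\|P'\psi(s',0)\|\,ds'+\int_0^t\|P'\psi(s,t')\|\,dt'\Big].$$

Square this inequality and average it over $\tau-\hbar\le s\le\tau$, using (25), (28) and (29). Then sum over an orthonormal basis of the range of $P_\nu$, which has $O(\hbar^{-d})$ elements. We conclude that for some $T\le2\tau$,

$$Z(T)\le C\hbar^{-d-3}\,e^{-(\Gamma-2\theta\nu)/\hbar}.$$

Our choices ensure that $2\theta\nu\le\Gamma/4$ and $\varepsilon T\le\Gamma/4$. By (9),

$$\liminf_{\hbar\to0}\big(-\hbar\ln\sigma_{\rm reg}\big)\ge\frac\Gamma2\ge\frac n{16}=\frac{c_1}{64\ln(e+\varepsilon)} .$$

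The constant $c_1$ was fixed in section 4.4, independently of $\varepsilon$ and of all regulators. Theorem 2 follows for any $c\le c_1/64$. ∎

## 5. Conclusions and Outlook

In the spherically symmetric SU(2)-Higgs theory, the exponential suppression of few-particle topological transitions does not disappear at any finite $E/E_{\rm sph}$. This replaces the extrapolation of [6], which ends near $30E_{\rm sph}$, by a bound valid at all energies. It also limits the rate asked about in [5]. A classical transition from $N$ incoming particles requires

$$E>\frac{m_W}{g^2}\Big[\exp\Big(\frac c{g^2N}\Big)-e\Big].$$

The logarithm has a simple origin. Particle number is the scale-invariant norm of the fields. Each octave of momentum between $m_W$ and the hard scale can affect the others by a comparable amount. The factor $\alpha^{-1/2}$ in Lemma 2 is the cost of adding these contributions.

The results have definite limits. We have not computed $c$, so the numerical values of [5, 6] remain the quantitative information at collider energies. We have not determined whether $1/\ln\varepsilon$ is the true rate, for either the classical boundary or the exponent. Theorem 2 takes $g\to0$ before removing the regulators, and makes no claim about prefactors at finite coupling. As in [5], fermions and the weak mixing angle are omitted. The ratio $m_H=2m_W$ is excluded because the cubic vertex is then resonant at threshold.

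The main open problem is to remove spherical symmetry. We used it for the dispersive estimates of sections 4.1 and 4.2. The construction in sections 4.4 and 4.5 needs only the static bound (8) and Lemma 3. A proof of that lemma for general fields, with a compatible mode regularization, would extend the quantum bound to the full theory.
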